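\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,longtable}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\tpi}{\tilde{\pi}}
\newcommand{\fr}[1]{\langle #1\rangle}
\newcommand{\laurent}[2]{#1(\!(#2)\!)}
\DeclareMathOperator{\Sp}{Span}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Chang's theorem on double zeta values]{An elementary proof of Chang's
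theorem on double zeta values in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang expressed the dimension of the $\FF_q(\theta)$-span of the weight $n$
double zeta values and the $n$th power of the Carlitz period through an
effectively computable rank of points on the $n$th tensor power of the Carlitz
module. We give a short proof of this theorem that uses no $t$-motives and no
transcendence criterion. It rests on Carlitz's classical formulas, one auxiliary
polynomial, and the fact that a nonzero element of $\FF_q[\theta]$ has absolute
value at least one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classical theory}
Consider the $\QQ$-vector space spanned by $(2\pi\sqrt{-1})^n$ and the real
numbers $\sum_{a>b\geq1}a^{-s_1}b^{-s_2}$ with $s_1\geq2$, $s_2\geq 1$ and
$s_1+s_2=n$. A conjecture of Zagier gives its dimension in terms of cusp forms
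for $\mathrm{SL}_2(\ZZ)$. The predicted number is an upper bound \cite{GKZ06},
but the lower bound is open. Over function fields the corresponding dimension can
be computed in every weight, by a theorem of Chang \cite{C16}. The purpose of
this paper is to prove that theorem by arguments of the kind that Fourier and
Hermite applied to the number $e$.

\subsection{The main result}
Let $A=\FF_q[\theta]$, $k=\FF_q(\theta)$ and $k_\infty=\laurent{\FF_q}{1/\theta}$.
For positive integers $s,s_1,s_2$, the zeta values of Carlitz \cite{Ca35} and the
double zeta values of Thakur \cite{T04} are
\[
\zeta_A(s)=\sum_a\frac1{a^s}\in k_\infty,\qquad
\zeta_A(s_1,s_2)=\sum_{\deg_\theta a>\deg_\theta b}\frac1{a^{s_1}b^{s_2}}\in k_\infty,
\]
where $a,b\in A$ are monic. An integer is \emph{$A$-even} if $q-1$ divides it,
and \emph{$A$-odd} otherwise. The Carlitz period $\tpi$ and the $\FF_q[t]$-module
$\bC^{\otimes n}(A)$ are recalled in \S\ref{S:prelim}.

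\begin{theorem}[Chang {\cite[Thm.~1.2.1]{C16}}]\label{T:main}
Let $n\geq2$, and let $\cV$ be the set of $(s_1,s_2)\in\NN^2$ such that
$s_1+s_2=n$ and $s_2$ is $A$-even. Write
\[
d_n:=\dim_k\Sp_k\{\tpi^n,\zeta_A(1,n-1),\zeta_A(2,n-2),\dots,\zeta_A(n-1,1)\}.
\]
\begin{enumerate}
\item There are explicit points $\Xi_\fs\in\bC^{\otimes n}(A)$, $\fs\in\cV$, for
which
\[
d_n=n-\Bigl\lfloor\frac{n-1}{q-1}\Bigr\rfloor
+\rank_{\FF_q[t]}\Sp_{\FF_q[t]}\{\Xi_\fs\}_{\fs\in\cV}.
\]
\item This rank can be computed by an effective algorithm.
\end{enumerate}
\end{theorem}

Our points are defined in \eqref{E:Xi}. Remark~\ref{R:points} shows that the
theorem then holds for the points of \cite{C16} as well.

The proof in \cite{C16} depends on two transcendence theorems: the criterion of
Anderson, Brownawell and Papanikolas \cite{ABP04}, and Yu's theorem on the last
coordinate of logarithms on $\bC^{\otimes n}$ \cite{Yu91}. It also uses
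$\mathrm{Ext}^1$-modules of Frobenius modules, the criterion for Eulerian
multizeta values \cite{CPY19}, the uniformization of $\bC^{\otimes n}$
\cite{AT90}, and a formula of Papanikolas for the logarithm.

Several parts of that proof have since been generalized. Chen and Harada extended
the linear independence statement to higher depth using \cite{ABP04}, and the
rank computation to algebraic points \cite{CH20,CH23}. Green and Ngo Dac extended
the logarithmic interpretation \cite{GND20}. Gazda and Maurischat described
relations among Carlitz polylogarithms by motivic cohomology
\cite[Thm.~A]{GM22}. A basis for all multizeta values of a given weight is now
known, as are generators for their relations \cite{CCM23,IKLNP24,H26}. This gives
another way to compute $d_n$, but the independence of the basis again comes from
\cite{ABP04}. We know of no earlier proof of Theorem~\ref{T:main} that avoids a
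general transcendence theorem.

None of these results is used below. We quote only the product formula
\eqref{E:pi} for $\tpi$, which may be taken as its definition, and Carlitz's
polynomial identities \eqref{E:Carlitz}.

\subsection{Methods of proof}
The transcendence theorems above concern relations with algebraic coefficients,
whereas Theorem~\ref{T:main} concerns only relations over $k$. For those one can
truncate the series and clear denominators. Put
$L_d=(\theta-\theta^q)\cdots(\theta-\theta^{q^d})$, and for $f,g\in k[x]$ with
$\deg f<nq/(q-1)$ put
\begin{equation}\label{E:def}
\cL_n(f):=\sum_{d\geq0}\frac{f(\theta^{q^d})}{L_d^n},\qquad
\Delta g:=(\theta-x)^ng(x)-g(x^q).
\end{equation}
Like Chang, we proceed in four steps.
\begin{enumerate}
\item[(I)] \underline{A necessary condition}. No $\zeta_A(n-s,s)$ with $s$ being
$A$-odd occurs in a relation. If $\zeta_A(n-s,s)$ occurs, we find that
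$|L_{d-1}|^s$ grows like an integral power of $|\theta^{q^d}|$, while the true
exponent is $s/(q-1)$.
\item[(II)] \underline{Polylogarithmic interpretation}. For $\fs\in\cV$, the
number $\zeta_A(\fs)$ is the value of $\cL_n$ at an explicit polynomial.
\item[(III)] \underline{The identity}. We have $\cL_n(f)\in k\tpi^n$ exactly when
$f\in\Delta k[x]$. Since $A[x]/\Delta A[x]\cong\bC^{\otimes n}(A)$, this gives
part (1).
\item[(IV)] \underline{A degree bound}. Solving $f=\Delta g$ is a finite problem
of linear algebra. This gives part (2).
\end{enumerate}

The contribution of this paper is the direct proof of (I) and (III), and its
ingredients have the following sources. Truncation arguments for Carlitz's series
go back to Wade \cite{W41}; see also \cite{DH91}. The deformation of $L_d$ in the
variable $x$ is due to Denis \cite{D06}, who combined it with Mahler's method;
see also \cite{Pe10,E26}. The specialization in Lemma~\ref{L:indep} is the
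counterpart of the one at $t=\theta^{q^N}$ in \cite[\S3]{C16}, and a similar
computation appears in \cite[\S2.5]{E26}. Lemmas~\ref{L:xi} and \ref{L:hb} are
known, and we include their proofs. Step (IV) is Chang's degree argument
\cite[\S6.1]{C16} in our notation.

\subsection{Outline of this paper}
After the preliminaries of \S\ref{S:prelim}, Steps (I)--(IV) occupy
\S\S\ref{S:I}--\ref{S:IV}. Part (1) of Theorem~\ref{T:main} is proved in
\S\ref{SS:main1} and part (2) in \S\ref{SS:alg}. An example closes the paper.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation}
The following symbols are used throughout.
\begin{longtable}{p{0.75in}@{\ $=$\ \ }p{4.7in}}
$\CC_\infty$ & the completed algebraic closure of $k_\infty$, with $|\theta|=q$.\\
$\theta_d$ & $\theta^{q^d}$, for $d\geq0$.\\
$L_d$ & $\prod_{i=1}^d(\theta-\theta_i)$, with $L_0=1$.\\
$D_d$ & $\prod_{i=0}^{d-1}(\theta_d-\theta_i)$, with $D_0=1$.\\
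$S_d(s)$ & the sum of $a^{-s}$ over the monic $a\in A$ of degree $d$.\\
$S_{<d}(s)$ & $\sum_{0\leq i<d}S_i(s)$.\\
$\deg$ & the degree in $x$ on $\laurent{k}{1/x}$, with $\deg0=-\infty$.\\
$\cP_n$ & $\{f\in k[x]:\deg f<nq/(q-1)\}$.
\end{longtable}

We write $u_d\asymp v_d$ if $u_d/v_d$ lies between two positive constants for all
large $d$. Directly from the definitions, for $d,s\geq1$,
\begin{equation}\label{E:size}
|L_{d-1}|=q^{(q^d-q)/(q-1)}\asymp|\theta_d|^{1/(q-1)},\qquad
|S_{<d}(s)|=|\zeta_A(s)|=1.
\end{equation}
In particular \eqref{E:def} defines a $k$-linear map $\cL_n:\cP_n\to k_\infty$.
The operator $\Delta$ is also $k$-linear, and it acts on $\laurent{k}{1/x}$ by
the same formula.

The Carlitz period is
\begin{equation}\label{E:pi}
\tpi=\theta(-\theta)^{1/(q-1)}\prod_{i\geq1}(1-\theta/\theta_i)^{-1}.
\end{equation}
As $|\tpi^n|=q^{nq/(q-1)}$, we have $\tpi^n\notin k_\infty$ when $n$ is $A$-odd.
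From
$L_{d-1}^{q-1}=\theta^{q^d-q}\prod_{i=1}^{d-1}(1-\theta/\theta_i)^{q-1}$ we get
\begin{equation}\label{E:limit}
\lim_{d\to\infty}\theta_d/L_{d-1}^{q-1}=-\tpi^{q-1}.
\end{equation}

\subsection{Tensor powers of the Carlitz module revisited}
The module $\bC^{\otimes n}(A)$ is the $\FF_q$-vector space $A^n$, on which
$\FF_q[t]$ acts through
\[
[t]_n(v_1,\dots,v_n)=(\theta v_1+v_2,\ \dots,\ \theta v_{n-1}+v_n,\ \theta v_n+v_1^q).
\]
Let $f\mapsto f^*$ be the $\FF_q$-algebra isomorphism $A[x]\to A[t]$ with
$\theta^*=t$ and $x^*=\theta$. Up to this change of variables, the next lemma is
Anderson's description of $\bC^{\otimes n}$ (cf.\ \cite[\S2.4]{C16}).

\begin{lemma}\label{L:xi}
For $f\in A[x]$ there is a unique $\xi(f)=(v_1,\dots,v_n)\in A^n$ such that
\[
f^*-\sum_{i=1}^nv_i(t-\theta)^{n-i}\in(\Delta A[x])^*.
\]
The map $\xi$ induces a group isomorphism
$A[x]/\Delta A[x]\cong\bC^{\otimes n}(A)$, and $\xi(af)=[a^*]_n\xi(f)$ for
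$a\in A$. Hence the $\FF_q[t]$-rank of the span of $\xi(f_1),\dots,\xi(f_m)$
equals the $k$-dimension of the span of $f_1,\dots,f_m$ in $k[x]/\Delta k[x]$.
\end{lemma}

\begin{proof}
The group $(\Delta A[x])^*$ consists of the polynomials $(t-\theta)^nG-G^{(1)}$
with $G\in A[t]$, where $G^{(i)}$ is obtained by raising the coefficients of $G$
to the power $q^i$. For $G\neq0$ this polynomial has $t$-degree $n+\deg_tG$ and
the same leading coefficient as $G$. So we may remove leading terms from $f^*$
until its degree is less than $n$, and the remainder is unique. This gives the
isomorphism. Multiplying the remainder by $t=\theta+(t-\theta)$ and replacing
$v_1(t-\theta)^n$ by $v_1^q$ gives $\xi(\theta f)=[t]_n\xi(f)$. The last
assertion follows on tensoring with $k$ over $A$.
\end{proof}

\subsection{Review of power sums}
Carlitz \cite{Ca35} (see \cite[\S3.1]{Go96}) proved that for $d\geq0$,
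\begin{equation}\label{E:Carlitz}
e_d(z):=\prod_{a\in A,\ |a|<q^d}(z-a)
=\sum_{i=0}^d\frac{D_d}{D_iL_{d-i}^{q^i}}z^{q^i},\qquad e_d(\theta^d)=D_d.
\end{equation}
Define $E\in k[x][\![u]\!]$ and polynomials $h_s,b_s\in k[x]$ by
\begin{equation}\label{E:gen}
\begin{gathered}
E:=\sum_{i\geq0}\frac{(\theta_i-x^q)\cdots(\theta_i-x^{q^i})}{D_i}\,u^{q^i}=u+\cdots,\\
\frac1{1-E}=\sum_{s\geq1}h_su^{s-1},\qquad \frac uE=\sum_{s\geq0}b_su^s.
\end{gathered}
\end{equation}
Up to normalization the $h_s$ are the Anderson--Thakur polynomials \cite{AT90}.
The generating functions behind the next lemma go back to Carlitz; see also
\cite[\S3]{T09}.

\begin{lemma}\label{L:hb}
Let $s\geq1$ and $d\geq0$. Then $\deg h_s\leq\frac{(s-1)q}{q-1}$ and
$\deg b_s\leq\frac{sq}{q-1}$. We have $h_s(\theta_d)=L_d^sS_d(s)$, and if $s$ is
$A$-even then $b_s(\theta_d)=L_d^sS_{<d}(s)$.
\end{lemma}

\begin{proof}
In both $1-E$ and $E/u$, the constant term is $1$ and the coefficient of $u^j$
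has degree at most $jq/(q-1)$. This property passes to the inverses, which gives
the degree bounds.

The product $\prod_{j=1}^i(\theta_i-\theta_{d+j})$ is $(L_d/L_{d-i})^{q^i}$ for
$i\leq d$ and is zero for $i>d$. So $E_d:=E|_{x=\theta_d}$ equals
$e_d(L_du)/D_d$, and $E_d-1=e_d(L_du-\theta^d)/D_d$. The derivative of $E_d$ in
$u$ is $1$. Logarithmic differentiation of these two products therefore gives
\[
\frac1{1-E_d}=\sum_{a\text{ monic},\ |a|=q^d}\frac{L_d}{a-L_du},\qquad
\frac u{E_d}=1-\sum_{0<|a|<q^d}\frac{L_du}{a-L_du}.
\]
Expand in powers of $u$, and use $\sum_{c\in\FF_q^\times}c^{-s}=-1$ for $A$-even
$s$.
\end{proof}

\subsection{Tails and denominators}
Let $\cR$ be the ring of series $F\in\laurent{k}{1/x}$ that converge at every
$x\in\CC_\infty$ with $|x|>q$. Write $\fr F$ for the sum of the terms of $F$ with
negative exponent, so that $F-\fr F\in k[x]$. For large $|x|$ the leading term of
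$F$ dominates, so
\begin{equation}\label{E:lead}
|F(\theta_d)|\asymp|\theta_d|^{\deg F}\qquad(0\neq F\in\cR).
\end{equation}

Put $\Lambda_i:=(\theta-x)(\theta-x^q)\cdots(\theta-x^{q^i})$. For $n,r,s\geq1$
and $f\in\cP_n$ define
\[
T_{n,f}:=\sum_{i\geq0}\frac{f(x^{q^i})}{\Lambda_i^n},\qquad T_r:=T_{r,h_r},\qquad
U_{r,s}:=\sum_{i>j\geq0}\frac{h_r(x^{q^i})}{\Lambda_i^r}\cdot\frac{h_s(x^{q^j})}{\Lambda_j^s}.
\]
The $i$th term of $T_{n,f}$ lies in $\cR$ and has degree
$\delta_i=q^i\bigl(\deg f-\frac{nq}{q-1}\bigr)+\frac n{q-1}$, which tends to
$-\infty$. For each $\rho>q$, this term is $O(\rho^{\delta_i})$ in the norm
$\|\sum a_jx^j\|_\rho=\max|a_j|\rho^j$. Hence $T_{n,f}$, and likewise $U_{r,s}$,
converges both formally and in each of these norms. So these series lie in $\cR$
and can be evaluated term by term. For $d\geq1$ we have
$\Lambda_i(\theta_d)=L_{d+i}/L_{d-1}$, whence
\begin{equation}\label{E:tail}
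T_{n,f}(\theta_d)=L_{d-1}^n\sum_{i\geq d}\frac{f(\theta_i)}{L_i^n},\qquad
U_{r,s}(\theta_d)=L_{d-1}^{r+s}\sum_{i>j\geq d}S_i(r)S_j(s).
\end{equation}
From $\Lambda_{i+1}(x)=(\theta-x)\Lambda_i(x^q)$ we also get
\begin{equation}\label{E:DT}
\Delta T_{n,f}=f.
\end{equation}

Let $\cB$ be the $k$-algebra of sequences $(u_d)_{d\geq1}$ in $k$ with bounded
denominators: for some nonzero $a\in A$, every $au_d$ lies in $A$. Since nonzero
elements of $A$ have absolute value at least one,
\begin{equation}\label{E:discrete}
\text{a sequence in $\cB$ that tends to $0$ is eventually $0$.}
\end{equation}
For sequences in $k_\infty$, we write $u_d\equiv v_d$ if $(u_d-v_d)\in\cB$.

Let $f\in k[x]$. Then $(f(\theta_d))\in\cB$. Because $L_i$ divides $L_{d-1}$ for
$i<d$, and by Lemma~\ref{L:hb}, the following sequences are in $\cB$ too:
\begin{equation}\label{E:heads}
L_{d-1}^n\sum_{i<d}\frac{f(\theta_i)}{L_i^n},\qquad
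P_d(s):=L_{d-1}^sS_{<d}(s),\qquad
L_{d-1}^{r+s}\sum_{d>i>j}S_i(r)S_j(s).
\end{equation}
Split the sum $\cL_n(f)$ at $i=d$, and split
$\zeta_A(r,s)=\sum_{i>j}S_i(r)S_j(s)$ into the ranges $d>i>j$, $i\geq d>j$ and
$i>j\geq d$. By \eqref{E:tail} and \eqref{E:heads}, for $f\in\cP_n$,
\begin{align}
L_{d-1}^n\cL_n(f)&\equiv T_{n,f}(\theta_d),\label{E:cong1}\\
L_{d-1}^{r+s}\zeta_A(r,s)&\equiv P_d(s)T_r(\theta_d)+U_{r,s}(\theta_d).\label{E:cong2}
\end{align}

\section{Step I: A necessary condition}\label{S:I}

\subsection{The formulation}
The case $f\in kh_n$ of the following statement is \cite[Thm.~3.1.1]{C16}.

\begin{theorem}\label{T:I}
Let $n\geq2$, $f\in\cP_n$ and $c_1,\dots,c_{n-1}\in k$ satisfy
\[
\cL_n(f)+\sum_{s=1}^{n-1}c_s\zeta_A(n-s,s)=0.
\]
If $c_\ell\neq0$, then $\ell$ is $A$-even.
\end{theorem}

\subsection{Two lemmas}
We shall isolate the term $s=\ell$ by means of an auxiliary polynomial. Its
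existence comes from the linear independence of the series $T_r$.

\begin{lemma}\label{L:indep}
The series $1,T_1,T_2,\dots$ are linearly independent over $k[x]$.
\end{lemma}

\begin{proof}
Let $m\geq0$ and $\eta_m:=\theta^{1/q^m}\in\CC_\infty$. For $j\geq1$ we have, in
$\laurent{k}{1/x}$,
\[
\Lambda_m^jT_j=\sum_{i=0}^mh_j(x^{q^i})(\Lambda_m/\Lambda_i)^j+T_j(x^{q^{m+1}}).
\]
The finite sum is a polynomial, and $\eta_m^{q^{m+1}}=\theta_1$. So the Laurent
series $\Lambda_m^jT_j$ converges at $\eta_m$. The polynomials $\Lambda_m$ and
$\Lambda_m/\Lambda_i$, $i<m$, vanish there. Thus the value of $\Lambda_m^jT_j$ at
$\eta_m$ is $h_j(\theta)+T_j(\theta_1)=\zeta_A(j)$.

Suppose that $p_0+p_1T_1+\dots+p_rT_r=0$ with $p_j\in k[x]$, $r\geq1$ and
$p_r\neq0$. Then
\[
p_0\Lambda_m^r+\sum_{j=1}^rp_j\Lambda_m^{r-j}\cdot(\Lambda_m^jT_j)=0,
\]
and evaluation at $\eta_m$ gives $p_r(\eta_m)\zeta_A(r)=0$. Since
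$\zeta_A(r)\neq0$, the polynomial $p_r$ has the infinitely many roots
$\eta_0,\eta_1,\dots$, a contradiction.
\end{proof}

\begin{lemma}\label{L:Q}
Let $M\geq1$. The coefficients of $x^{-1},\dots,x^{-M}$ in the series
$QT_1,\dots,QT_{n-1}$ can be given arbitrary values in $k$ by a suitable choice
of $Q\in k[x]$.
\end{lemma}

\begin{proof}
Let $\lambda_{rj}(Q)$ be the coefficient of $x^{-j}$ in $QT_r$. It suffices to
show that the linear forms $\lambda_{rj}$ on $k[x]$, for $1\leq r<n$ and
$1\leq j\leq M$, are linearly independent. Suppose that
$\sum a_{rj}\lambda_{rj}=0$, and put $F:=\sum a_{rj}x^{j-1}T_r$. Then the
coefficient of $x^{-1}$ in $QF$ is zero for all $Q\in k[x]$. Taking
$Q=1,x,x^2,\dots$ shows that $F\in k[x]$. By Lemma~\ref{L:indep}, every $a_{rj}$
is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{T:I}}
Put $V:=T_{n,f}+\sum_sc_sU_{n-s,s}\in\cR$. Multiply the given relation by
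$L_{d-1}^n$. By \eqref{E:cong1} and \eqref{E:cong2},
\begin{equation}\label{E:rel}
\sum_{s=1}^{n-1}c_sP_d(s)T_{n-s}(\theta_d)+V(\theta_d)\equiv0.
\end{equation}
Using Lemma~\ref{L:Q}, fix $Q\in k[x]$, independent of $d$, with
\[
\deg\fr{QT_{n-\ell}}=-n,\qquad\deg\fr{QT_{n-s}}\leq-2n\quad\text{for }s\neq\ell.
\]
Multiply \eqref{E:rel} by $Q(\theta_d)$. The polynomial parts of $QT_{n-s}$ and
$QV$ contribute sequences in $\cB$, because $(P_d(s))\in\cB$. Therefore
\begin{equation}\label{E:rel2}
W_d+\fr{QV}(\theta_d)\equiv0,\qquad\text{where }
W_d:=\sum_{s=1}^{n-1}c_sP_d(s)\fr{QT_{n-s}}(\theta_d).
\end{equation}

By \eqref{E:size} we have $|P_d(s)|\asymp|\theta_d|^{s/(q-1)}$, and
$0<s/(q-1)\leq n-1$. By \eqref{E:lead}, each term of $W_d$ with $s\neq\ell$ is
$O(|\theta_d|^{-n-1})$. The term $s=\ell$ thus dominates, and
\[
|W_d|\asymp|\theta_d|^{\frac\ell{q-1}-n}.
\]
So both terms on the left of \eqref{E:rel2} tend to $0$. By \eqref{E:discrete},
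$\fr{QV}(\theta_d)=-W_d$ for all large $d$. In particular $\fr{QV}\neq0$, and
\eqref{E:lead} gives
\[
\deg\fr{QV}=\frac\ell{q-1}-n.
\]
The left side is an integer, so $q-1$ divides $\ell$. \qed

\section{Step II: Polylogarithmic interpretation}\label{S:II}

\subsection{The formulation}
For $\fs=(s_1,s_2)\in\cV$, let $\alpha_\fs\in A$ be the monic least common
denominator of the coefficients of $h_{s_1}b_{s_2}$. We define
\begin{equation}\label{E:Xi}
f_\fs:=\alpha_\fs h_{s_1}b_{s_2}\in A[x],\qquad
\Xi_\fs:=\xi(f_\fs)\in\bC^{\otimes n}(A).
\end{equation}
Note that $\cL_n(x^j)$ is the $n$th Carlitz polylogarithm of $\theta^j$. The next
statement writes $\zeta_A(\fs)$ as a combination of such values.

\begin{theorem}\label{T:II}
For $\fs\in\cV$ we have $f_\fs\in\cP_n$ and $\cL_n(f_\fs)=\alpha_\fs\zeta_A(\fs)$.
\end{theorem}

\begin{proof}
Lemma~\ref{L:hb} gives $\deg f_\fs\leq(n-1)q/(q-1)$ and
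$f_\fs(\theta_d)/L_d^n=\alpha_\fs S_d(s_1)S_{<d}(s_2)$. Sum over $d\geq0$.
\end{proof}

\begin{remark}\label{R:points}
We compare $\Xi_\fs$ with the point in \cite[\S6.2]{C16}; nothing below depends
on this. The Anderson--Thakur polynomials are $H_{s-1}=(\Gamma_sh_s)^*$, where
$\Gamma_s\in A$ is the Carlitz factorial. Chang considers
$M'=\bar k[t]m_1\oplus\bar k[t]m_2$ with the additive operator $\sigma$ given by
$\sigma(Gm)=G^{(-1)}\sigma m$ and
\[
\sigma m_1=(t-\theta)^nm_1,\qquad
\sigma m_2=H_{s_1-1}^{(-1)}(t-\theta)^nm_1+(t-\theta)^{s_2}m_2.
\]
He identifies $\bC^{\otimes n}(A)$ with a submodule of $M'/(\sigma-1)M'$, in such
a way that $\xi(f)$ is the class of $f^*m_1$. His point is the class $\bv_\fs$ of
$H_{s_2-1}^{(-1)}(t-\theta)^{s_2}m_2$, multiplied by a nonzero element of
$\FF_q[t]$.

Choose $0\neq\beta\in A$ with $\beta b_{s_2}\in A[x]$, and put
$B:=(\beta\Gamma_{s_2}b_{s_2})^*$. The identity
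$b_{s_2}(x^q)=(\theta-x^q)^{s_2}(b_{s_2}+h_{s_2})$ holds at every $\theta_d$ by
Lemma~\ref{L:hb}, and hence in $k[x]$. It says that
$B=(t-\theta)^{s_2}(B+\beta^*H_{s_2-1})^{(-1)}$, so
\[
\beta^*H_{s_2-1}^{(-1)}(t-\theta)^{s_2}m_2=(1-\sigma)(Bm_2)+\sigma(BH_{s_1-1}m_1).
\]
Thus $\beta^*\bv_\fs=\xi(\beta\Gamma_{s_1}\Gamma_{s_2}h_{s_1}b_{s_2})$. After
tensoring with $\FF_q(t)$, Chang's point and ours therefore differ by a factor in
$\FF_q(t)^\times$, and the two families have the same rank.
\end{remark}

\section{Step III: The identity}\label{S:III}

\subsection{The formulation}
The following theorem takes the place of Yu's theorem; compare
\cite[Thm.~A]{GM22}.

\begin{theorem}\label{T:III}
Let $n\geq1$.
\begin{enumerate}
\item $\cL_n(\cP_n\cap\Delta k[x])=k\tpi^n\cap k_\infty$.
\item For $f\in\cP_n$, we have $\cL_n(f)\in k\tpi^n$ if and only if
$f\in\Delta k[x]$.
\end{enumerate}
\end{theorem}

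\begin{proof}
(1) Let $g\in k[x]$. Comparing the degrees of the two terms of $\Delta g$, we see
that
\begin{equation}\label{E:deg}
\deg g>\frac n{q-1}\quad\Longrightarrow\quad\deg\Delta g=q\deg g.
\end{equation}
The quotient $(\Delta g)(\theta_i)/L_i^n$ equals $-g(\theta_1)$ for $i=0$, and
$g(\theta_i)/L_{i-1}^n-g(\theta_{i+1})/L_i^n$ for $i\geq1$. Hence
\begin{equation}\label{E:telescope}
\sum_{i<d}\frac{(\Delta g)(\theta_i)}{L_i^n}=-\frac{g(\theta_d)}{L_{d-1}^n}
\qquad(d\geq1).
\end{equation}

If $\Delta g\in\cP_n$, then $\deg g\leq n/(q-1)$ by \eqref{E:deg}. By
\eqref{E:size} and \eqref{E:limit}, $\theta_d^j/L_{d-1}^n$ tends to $0$ if
$j<n/(q-1)$, and to $(-1)^j\tpi^n$ if $j=n/(q-1)$. So \eqref{E:telescope} gives
$\cL_n(\Delta g)\in k\tpi^n$, which is one inclusion.

If $n$ is $A$-odd, then $k\tpi^n\cap k_\infty=0$ and we are done. If $n=j(q-1)$,
then $(-1)^n=1$ in $\FF_q$, and the terms of degree $jq$ in $\Delta(x^j)$ cancel.
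So $\Delta(x^j)\in\cP_n$, and $\cL_n(\Delta(x^j))=(-1)^{j+1}\tpi^n$.

(2) The ``if'' part is contained in (1). Conversely, let $\cL_n(f)\in k\tpi^n$.
By (1) we may subtract an element of $\cP_n\cap\Delta k[x]$ from $f$ and assume
that $\cL_n(f)=0$. Put $T:=T_{n,f}$. By \eqref{E:cong1} we have
$T(\theta_d)\equiv0$, and hence $\fr T(\theta_d)\equiv0$. The latter sequence
tends to $0$, so it is eventually $0$ by \eqref{E:discrete}. Now \eqref{E:lead}
forces $\fr T=0$. Thus $T\in k[x]$, and $f=\Delta T$ by \eqref{E:DT}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}~(1)}\label{SS:main1}
Let $Z$ be the $k$-span of $\tpi^n$ and the $\zeta_A(\fs)$ with $\fs\in\cV$.
Consider any relation
\[
c_0\tpi^n+\sum_{s=1}^{n-1}c_s\zeta_A(n-s,s)=0\qquad(c_0,\dots,c_{n-1}\in k).
\]
Then $c_0\tpi^n\in k_\infty$, so $c_0\tpi^n=\cL_n(f)$ for some $f\in\cP_n$ by
Theorem~\ref{T:III}~(1). By Theorem~\ref{T:I}, $c_s=0$ for every $A$-odd $s$. The
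$n-1-|\cV|$ corresponding double zeta values are therefore linearly independent
modulo $Z$, and
\[
d_n=n-1-|\cV|+\dim_kZ=n-|\cV|+\dim_k(Z/k\tpi^n).
\]
By Theorems~\ref{T:II} and \ref{T:III}~(2), for any $a_\fs\in k$,
\begin{equation}\label{E:corr}
\sum_{\fs\in\cV}a_\fs\alpha_\fs\zeta_A(\fs)\in k\tpi^n
\quad\Longleftrightarrow\quad\sum_{\fs\in\cV}a_\fs f_\fs\in\Delta k[x].
\end{equation}
So $\dim_k(Z/k\tpi^n)$ is the dimension of the span of the $f_\fs$ in
$k[x]/\Delta k[x]$. By Lemma~\ref{L:xi} this is the rank of the span of the
$\Xi_\fs$. Finally, $|\cV|=\lfloor(n-1)/(q-1)\rfloor$. \qed

\section{Step IV: A degree bound}\label{S:IV}

\subsection{The rank formula}
A point $(v_1(\theta),\dots,v_n(\theta))\in\bC^{\otimes n}(A)$ equals $\xi(f)$
for $f=\sum_iv_i(x)(\theta-x)^{n-i}$. The next theorem therefore applies to any
finite set of integral points, as does \cite[Thm.~6.1.1]{C16}.

\begin{theorem}\label{T:IV}
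Let $f_1,\dots,f_m\in A[x]$, and let $N$ be the integer part of the largest of
the numbers $n/(q-1),(\deg f_1)/q,\dots,(\deg f_m)/q$. Then the $\FF_q[t]$-span
of $\xi(f_1),\dots,\xi(f_m)$ has rank
\[
\dim_k\Sp_k\{f_1,\dots,f_m,\Delta(1),\Delta(x),\dots,\Delta(x^N)\}-(N+1).
\]
\end{theorem}

\begin{proof}
If $\Delta g$ lies in the $k$-span of the $f_i$, then $\deg g\leq N$ by
\eqref{E:deg}. So by Lemma~\ref{L:xi}, the rank is the dimension of the span of
the $f_i$ modulo $\Delta(1),\dots,\Delta(x^N)$. These $N+1$ polynomials are
linearly independent: if $\Delta g=0$, then $g(\theta_d)=0$ for all $d\geq1$ by
\eqref{E:telescope}, and so $g=0$.
\end{proof}

\subsection{The algorithm}\label{SS:alg}
Since $f_\fs\in\cP_n$, Theorem~\ref{T:IV} applies to the $f_\fs$ with
$N=\lfloor n/(q-1)\rfloor$. The following procedure thus proves
Theorem~\ref{T:main}~(2).
\begin{enumerate}
\item Expand $1/(1-E)$ and $u/E$ modulo $u^n$, and form $f_\fs$ for each
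$\fs\in\cV$.
\item Write the coefficients of the $f_\fs$ and of $\Delta(1),\dots,\Delta(x^N)$
as the rows of a matrix over $A$, of size $(|\cV|+N+1)\times(n+N+1)$.
\item Find the rank $R$ of this matrix over $k$ by Gaussian elimination. The span
of the $\Xi_\fs$ has rank $R-N-1$.
\end{enumerate}
By \eqref{E:corr} and \eqref{E:telescope}, the dependencies among the rows also
yield the relations themselves, including the coefficient of $\tpi^n$.

\subsection{An example}
Let $q=3$ and $n=6$, so that $\cV=\{(2,4),(4,2)\}$ and $N=3$. With
$y=(\theta-x)^3$ we have $E=u+yu^3/D_1+O(u^9)$. This gives
\[
f_{(2,4)}=y^2,\qquad f_{(4,2)}=-y^2-D_1y,\qquad
\alpha_{(2,4)}=\alpha_{(4,2)}=D_1^2.
\]
The polynomials of degree at most $3$ have the basis $1,x,x^2,y$. Here
$\Delta(1)=y^2-1$ and $\Delta(y)=D_1^3$, while $\Delta(x)$ and $\Delta(x^2)$ have
degrees $7$ and $8$. So $y^2\in\Delta k[x]$ and $y\notin\Delta k[x]$. The rank is
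$1$ and $d_6=6-2+1=5$, in agreement with the table in \cite[\S6.3]{C16}. From
$y^2=\Delta(1+y/D_1^3)$ and \eqref{E:telescope}, the unique relation is
\[
\zeta_A(2,4)=-\tpi^6/(\theta^3-\theta)^5.
\]

\end{document}
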